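\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

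\title[Mixed boundary value problem]{A short proof of the optimal regularity for parabolic mixed Dirichlet-conormal problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Choi, Dong, and Li: the parabolic mixed Dirichlet-conormal problem with small BMO coefficients on a Reifenberg-flat cylinder, whose time-dependent separation is locally close to a Lipschitz graph in $m$ variables, is uniquely solvable in $\cH^1_p$ for $\frac{2(m+2)}{m+3}<p<\frac{2(m+2)}{m+1}$. The proof combines a pointwise Hardy inequality, a translation estimate in the half space, and one compactness argument. It uses no reverse H\"older inequality, no reflection, and no earlier result on mixed problems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the $L_p$ theory of the problem
\begin{equation}\label{problem}
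\begin{cases}
\cP u-\lambda u=D_ig_i+f&\text{in }\,\tilde\cQ,\\
\cB u=g_in_i&\text{on }\,\tilde\cN,\\
u=0&\text{on }\,\tilde\cD.
\end{cases}
\end{equation}
Here $\tilde\cQ=(S,T)\times\Omega$, the domain $\Omega\subset\bR^d$, $d\ge2$, may be unbounded, and $n$ is its outer normal. The sets $\tilde\cD$ and $\tilde\cN$ partition the lateral boundary, and the separation $\Gamma$ between them may move in time. The operators are
\[
\cP u=-u_t+D_i(a^{ij}D_ju+a^iu)+b^iD_iu+cu,\qquad \cB u=(a^{ij}D_ju+a^iu)n_i .
\]
Their coefficients are measurable on $\bR^{d+1}$, and for some $\Lambda\in(0,1]$ and $K>0$,
\[
a^{ij}=a^{ji},\quad a^{ij}\xi_i\xi_j\ge\Lambda|\xi|^2,\quad |a^{ij}|\le\Lambda^{-1},\quad |a^i|+|b^i|+|c|\le K.
\]

The harmonic function $\operatorname{Im}(x+iy)^{1/2}$ on the upper half plane shows that the gradient of a solution need not be in $L_4$ near $\Gamma$, even in a smooth setting. For elliptic equations, sharp regularity results go back to Shamir \cite{Sha} and Savar\'e \cite{Sav}; see also Brown and Croyle \cite{BC}. Reifenberg-flat domains were treated in \cite{CDL1,DL}. For parabolic equations with a moving separation, Savar\'e \cite{Sav2} developed an $L_2$ theory. The $L_p$ theory is due to Choi, Dong, and Li \cite{CDL2}, and their theorem is the starting point of the later work on mixed norms \cite{CDL3} and on inhomogeneous boundary data \cite{DL2}.

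The proof in \cite{CDL2}, which is the only one we know, is long. It builds $L_2$ solutions by the Galerkin method and approximations of $\Omega$ and $\Gamma$, and derives a reverse H\"older inequality from parabolic embeddings and Gehring's lemma. It then splits the solution by two cut-offs and a reflection, with estimates of time derivatives near the rough boundary. It also uses the elliptic estimate of \cite{DL}, Agmon's extra variable, and the ``crawling of ink spots'' lemma. We prove the same theorem, stated below as Theorem \ref{main}, without any of these. Apart from textbook real analysis, we quote only Lions' form of the Lax-Milgram lemma. The price is that the smallness constants are found by contradiction and are not explicit.

The argument has three parts. First, we prove Hardy's inequality for the \emph{parabolic} distance $\delta$ to the Dirichlet set. The boundary condition then simply reads $u/\delta\in L_p$. A cut-off at distance $\ep$ has time derivative of order $\ep^{-2}$, and Hardy's inequality, applied to both factors, absorbs exactly this. Hence we may integrate by parts in $t$ although $\Gamma$ moves. This gives uniqueness, the energy identity, and the $L_p$ bound for $u$ itself, so that $\lambda u$ can be treated as a datum. Second, we estimate solutions in a half space by tangential translations and the Hausdorff-Young inequality. Third, a compactness argument shows that on every cylinder $|Du|$ is $L_2$-close to a function bounded in $L_q$, for some $q>p$. The energy identity makes the gradients converge strongly up to the rough boundary, so no higher integrability is needed. The interior, Dirichlet, conormal, and mixed cases are handled together, and a stopping time argument finishes the proof.

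The separate techniques are known. The pointwise inequalities are of the type found by Haj\l asz \cite{H1,H2} and Kinnunen and Martio \cite{KM}, and the extension property of Reifenberg-flat domains, which underlies them, is in \cite{LMS}. Cutting off near a moving Dirichlet boundary goes back to Lions \cite{L57}; see also \cite{BHL,OR} and the use of Hardy's inequality there. The translation method is Savar\'e's \cite{Sav}. It was applied to Lipschitz separations in \cite{BC}, and the use of smoothness in the remaining variables comes from \cite{CDL1,DL,CDL2}. Compactness on Reifenberg-flat domains is the method of Byun and Wang \cite{BW1,BW2} for the pure Dirichlet and conormal problems. The last step is the principle of Caffarelli and Peral \cite{CP} and Shen \cite{Shen}, in the form of Acerbi and Mingione \cite{AM}. Our contribution is to make these fit together for a moving separation.

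Section \ref{sec2} contains the notation and the theorem. The three parts of the proof occupy Sections \ref{sec3}, \ref{sec4}, and \ref{sec5}. One geometric lemma is proved in Appendix \ref{app}.

\section{Notation and main result}\label{sec2}

\subsection{Notation}
Let $\cQ=\bR\times\Omega$, let $\cD$ be a relatively open subset of $\p\cQ$, and put $\cN=\p\cQ\setminus\cD$ and $\Gamma=\overline\cD\cap\overline\cN$. For $-\infty\le S<T\le\infty$, a tilde denotes the part of a set where $S<t<T$. For points $X=(t,x)$ and $Y=(s,y)$ we set
\[
\rho(X,Y)=\max\{|x-y|,|t-s|^{1/2}\},\qquad \delta(X)=\inf_{Y\in\cD}\rho(X,Y)\in[0,\infty].
\]
The balls of the metric $\rho$ are the two-sided cylinders $Q_r(X)=(t-r^2,t+r^2)\times B_r(x)$. We write $\cQ_r(X)=\cQ\cap Q_r(X)$ and $\Omega_r(x)=\Omega\cap B_r(x)$, and drop the center when it is the origin. The mean of $h$ over $E$ is $(h)_E$, and $p'=p/(p-1)$. Unless indicated, integrals and the norms $\|\cdot\|_p$ are taken over $\cQ$.

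Let $C^\infty_\cD$ consist of the functions in $C_0^\infty(\bR^{d+1})$ whose support misses $\overline\cD$ (other conventions give the same theory; see Remark \ref{rem}). The closure of $C^\infty_\cD$ in $W^{0,1}_p(\tilde\cQ)=\{u:u,Du\in L_p(\tilde\cQ)\}$ is denoted by $W^{0,1}_{p,\tilde\cD}(\tilde\cQ)$. A function $u$ in this closure belongs to $\cH^1_{p,\tilde\cD}(\tilde\cQ)$ if there are $g=(g_1,\dots,g_d)$ and $f$ in $L_p(\tilde\cQ)$ such that
\[
\langle u_t,\varphi\rangle:=-\int_{\tilde\cQ}u\varphi_t=\int_{\tilde\cQ}(-g\cdot D\varphi+f\varphi)
\]
for all $\varphi\in C^\infty_\cD$ vanishing at $t=S,T$. Its norm is $\|u\|_{W^{0,1}_p(\tilde\cQ)}$ plus the infimum of $\|g\|_{L_p(\tilde\cQ)}+\|f\|_{L_p(\tilde\cQ)}$. When $\tilde\cQ=\cQ$, we call these two spaces $\cV_p$ and $\cH^1_p$. For $u\in\cH^1_p$, the functional $u_t$ extends by continuity to $\cV_{p'}$.

\begin{definition}
A function $u\in\cH^1_{p,\tilde\cD}(\tilde\cQ)$ solves \eqref{problem}, with $u(S,\cdot)=0$ if $S$ is finite, when
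\begin{equation}\label{weak}
\int_{\tilde\cQ}u\varphi_t=\int_{\tilde\cQ}(a^{ij}D_ju+a^iu-g_i)D_i\varphi+(f+\lambda u-b^iD_iu-cu)\varphi
\end{equation}
for all $\varphi\in C^\infty_\cD$ vanishing at $t=T$.
\end{definition}

\subsection{Main result}
The hypotheses are those of \cite{CDL2}. Coordinate systems are always orthonormal.

\begin{assumption}[$\gamma;m,M$]\label{A1}
The following hold for every $R\in(0,R_0]$.
\begin{enumerate}[$(a)$]
\item Each $x_0\in\p\Omega$ admits coordinates in which, within $B_R(x_0)$,
\begin{equation}\label{flat}
\{y^1>x_0^1+\gamma R\}\subset\Omega\subset\{y^1>x_0^1-\gamma R\}.
\end{equation}
\item Each $X_0=(t_0,x_0)\in\Gamma$ admits spatial coordinates satisfying \eqref{flat} and an $M$-Lipschitz function $\phi=\phi(y^3,\dots,y^{m+2})$, equal to $x_0^2$ at $x_0$, such that within $Q_R(X_0)$,
\[
\p\cQ\cap\{y^2>\phi+\gamma R\}\subset\cD,\qquad \p\cQ\cap\{y^2<\phi-\gamma R\}\subset\cN.
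\]
For $m=0$, $\phi$ is a constant.
\end{enumerate}
\end{assumption}

\begin{assumption}[$\theta$]\label{A2}
If $E=(t_0-R^2,t_0)\times\Omega_R(x_0)$ with $(t_0,x_0)\in\overline\cQ$ and $R\in(0,R_0]$, then $\big(|a^{ij}-(a^{ij})_E|\big)_E\le\theta$.
\end{assumption}

\begin{theorem}[Choi, Dong, and Li \cite{CDL2}]\label{main}
Let $R_0\in(0,1]$, $m\in\{0,\dots,d-2\}$, $M\in(0,\infty)$, and $\frac{2(m+2)}{m+3}<p<\frac{2(m+2)}{m+1}$. There are $\gamma,\theta\in(0,1)$, depending only on $(d,\Lambda,M,p)$, and $\lambda_0=\lambda_0(d,\Lambda,M,p,K,R_0)>0$ such that, under Assumptions \ref{A1} and \ref{A2}, the following hold for all $g_i,f\in L_p(\tilde\cQ)$.
\begin{enumerate}[$(a)$]
\item If $S=-\infty$ and $\lambda\ge\lambda_0$, then \eqref{problem} has exactly one solution $u\in\cH^1_{p,\tilde\cD}(\tilde\cQ)$, and with $C=C(d,\Lambda,M,p)$,
\begin{equation}\label{est}
\|Du\|_{L_p(\tilde\cQ)}+\lambda^{1/2}\|u\|_{L_p(\tilde\cQ)}\le C\big(\|g\|_{L_p(\tilde\cQ)}+\lambda^{-1/2}\|f\|_{L_p(\tilde\cQ)}\big).
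\end{equation}
\item If $S=0$, $T<\infty$, and $\lambda=0$, then \eqref{problem} has exactly one solution $u\in\cH^1_{p,\tilde\cD}(\tilde\cQ)$ with $u(0,\cdot)=0$, and with $C=C(d,\Lambda,M,p,K,R_0,T)$,
\[
\|u\|_{\cH^1_{p,\tilde\cD}(\tilde\cQ)}\le C\big(\|g\|_{L_p(\tilde\cQ)}+\|f\|_{L_p(\tilde\cQ)}\big).
\]
\end{enumerate}
\end{theorem}

\section{Auxiliary results}\label{sec3}

\begin{notation}
We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $d$, $\Lambda$, $M$, the exponents, and any parameter shown as a subscript.
\end{notation}

Until Section \ref{sec53}, the lower-order coefficients are zero, $a=(a^{ij})$, and Assumption \ref{A1} holds with $\gamma\le\gamma_0$. The constant $\gamma_0=\gamma_0(d)\le1/200$ is fixed in the proof of Lemma \ref{pointwise}. To allow rescaling, $R_0$ may be any positive number. Rotations change $\theta$ and the bound for $a^{ij}$ only by dimensional factors, which we ignore.

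\subsection{Poincar\'e and Hardy inequalities}
The first lemma, proved in Appendix \ref{app}, gives all small cylinders the same description.

\begin{lemma}\label{geometry}
Let $X=(t,x)\in\cQ$ and $r\le R_0/8$. There are coordinates with origin $x$, a number $\ell$, and an $M$-Lipschitz function $\phi(y^3,\dots,y^{m+2})$ such that $|\ell|+|\phi(0)|\lesssim r$ and, within $Q_r(X)$,
\begin{gather}
\{y^1>\ell+8\gamma r\}\subset\cQ\subset\{y^1>\ell-8\gamma r\},\label{geo1}\\
\p\cQ\cap\{y^2>\phi+8\gamma r\}\subset\cD,\qquad \p\cQ\cap\{y^2<\phi-8\gamma r\}\subset\cN.\label{geo2}
\end{gather}
\end{lemma}

Let $\cM_rh(x)=\sup_{0<s\le r}|B_s|^{-1}\int_{\Omega_s(x)}|h|$. On functions of $(t,x)$ it acts in $x$ only.

\begin{lemma}\label{pointwise}
Let $1<p<\infty$.
\begin{enumerate}[$(a)$]
\item If $x,y\in\Omega$ are Lebesgue points of $u\in W^1_p(\Omega)$ and $|x-y|\le r\le R_0/16$, then
\[
|u(x)-u(y)|\lesssim r\big(\cM_{2r}Du(x)+\cM_{2r}Du(y)\big).
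\]
\item If $u\in W^{0,1}_{p,\tilde\cD}(\tilde\cQ)$, then for a.e. $X\in\tilde\cQ$ with $\delta(X)\le R_0/64$,
\[
|u(X)|\lesssim\delta(X)\,\cM_{8\delta(X)}Du(X).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Fix any time. For $r\le R_0/8$, let $H_r(x)=B_r(x)\cap\{y^1>\ell+8\gamma r\}$ in the coordinates of Lemma \ref{geometry}. This is a convex subset of $\Omega$, it contains a ball of radius $r/4$ because $\ell<8\gamma r$, and $|\Omega_r(x)\setminus H_r(x)|\le C(d)\gamma r^d$. The Poincar\'e inequality on convex sets \cite[(7.45)]{GT} gives
\begin{equation}\label{convex}
|(u)_E-(u)_{H_r(x)}|\lesssim\frac r{|E|}\int_{H_r(x)}|Du|\quad\text{for }E\subset H_r(x).
\end{equation}
If $|x-y|\le r/2$, then $H_{r/2}(y)\subset\Omega_r(x)$. So $E=H_r(x)\cap H_{r/2}(y)$ has measure $\gtrsim r^d$ once $\gamma_0(d)$ is small. Using \eqref{convex} in both sets, we get
\begin{equation}\label{neighbors}
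|(u)_{H_r(x)}-(u)_{H_{r/2}(y)}|\lesssim r\cM_rDu(x).
\end{equation}
Taking $y=x$ and summing over the radii $2^{-j}r$ yields
\begin{equation}\label{telescope}
|u(x)-(u)_{H_r(x)}|\lesssim r\cM_rDu(x).
\end{equation}
Now $(a)$ follows by passing from $u(x)$ to $u(y)$ through the means over $H_{2r}(x)$ and $H_r(y)$.

$(b)$ By the maximal function theorem, we may assume that $u$ is smooth and vanishes on $\tilde\cD$. Let $X=(t,x)$ and $r=2\delta(X)$, and pick $(s,y)\in\cD\cap Q_r(X)$. Apply Lemma \ref{geometry} to $Q_{4r}(X)$ and put $\ep=32\gamma r<r/4$. Then $|y^1-\ell|\le\ep$ and $y^2\ge\phi(y)-\ep$. Let $E$ be the ball with center $y+re_1+re_2$ and radius $r/(2+2M)$. Every $z\in E$ satisfies $z^1>\ell+\ep$ and $z^2>\phi(z)+\ep$, and the segment from $z$ to $z-2re_1$ stays in $B_{3r}(x)$ and ends outside $\Omega$. Thus $E\subset H_{4r}(x)$, and by \eqref{geo2}, $u(t,\cdot)$ vanishes where the segment first leaves $\Omega$. Integrating along these segments,
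\[
\int_E|u(t,\cdot)|\le2r\int_{\Omega_{4r}(x)}|Du(t,\cdot)|.
\]
Combine this with \eqref{convex} and \eqref{telescope} at radius $4r$.
\end{proof}

Let $\chi_\ep$ be the convolution of $\bI_{\{\delta>3\ep\}}$ with a standard parabolic mollifier supported in $Q_\ep$. Then $\chi_\ep=0$ where $\delta\le2\ep$, $\chi_\ep=1$ where $\delta>4\ep$, and
\begin{equation}\label{chi}
|D\chi_\ep|^2+|\p_t\chi_\ep|\lesssim\delta^{-2}\,\bI_{\{\delta\le4\ep\}}.
\end{equation}

\begin{lemma}\label{space}
For $1<p<\infty$ we have $\cV_p=\{u\in W^{0,1}_p(\cQ):u/\delta\in L_p(\cQ)\}$, and $\|u/\delta\|_p\lesssim_{R_0}\|u\|_{W^{0,1}_p}$ on this space. Moreover, $\cV_2\cap W^{0,1}_p(\cQ)\subset\cV_p$.
\end{lemma}

\begin{proof}
By Lemma \ref{pointwise} $(b)$, if $u\in\cV_p$ or $u\in\cV_2$, then $\|u/\delta\|_p\lesssim\|Du\|_p+R_0^{-1}\|u\|_p$. It remains to show that $u\in W^{0,1}_p$ and $u/\delta\in L_p$ imply $u\in\cV_p$.

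We first check that $C_0^\infty(\bR^d)$ is dense in $W^1_p(\Omega)$. Given $w\in W^1_p(\Omega)$, let $h=|w|+\cM_{R_0}Dw\in L_p(\Omega)$. By Lemma \ref{pointwise} $(a)$, $w$ agrees a.e. on $\{h\le s\}$ with a Lipschitz function $w_s$ on $\bR^d$ satisfying $|w_s|+|Dw_s|\lesssim_{R_0}s$. Hence $\|w-w_s\|^p_{W^1_p(\Omega)}\lesssim_{R_0}\int_{\{h>s\}}h^p\to0$ as $s\to\infty$, and it suffices to cut off and mollify $w_s$.

It follows that there are $u_j\in C_0^\infty(\bR^{d+1})$ converging to $u$ in $L_p(\bR;W^1_p(\Omega))$. Since $\chi_\ep u_j\in C^\infty_\cD$, we have $\chi_\ep u\in\cV_p$. Finally, $\chi_\ep u\to u$ by \eqref{chi}.
\end{proof}

\begin{remark}\label{rem}
Suppose that $\varphi\in C_0^\infty(\bR^{d+1})$ merely vanishes on $\tilde\cD$. The proof of Lemma \ref{pointwise} $(b)$ applies to $\varphi$, so $\varphi/\delta\in L_q(\tilde\cQ)$ for all $q\in(1,\infty)$. By \eqref{chi}, $\chi_\ep\varphi\to\varphi$ in $W^{0,1}_q(\tilde\cQ)$, and $\int_{\tilde\cQ}u\varphi\,\p_t\chi_\ep\to0$ for $u\in W^{0,1}_{p,\tilde\cD}(\tilde\cQ)$. Admitting such test functions therefore changes neither the spaces nor the solutions.
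\end{remark}

\subsection{\texorpdfstring{$L_2$}{L2} estimate}

\begin{lemma}\label{parts}
\begin{enumerate}[$(a)$]
\item If $1<p<\infty$, $u\in\cH^1_p$, and $v\in\cH^1_{p'}$, then $\langle u_t,v\rangle+\langle v_t,u\rangle=0$.
\item Let $u\in\cH^1_2$, let $\zeta$ be smooth with $\zeta,\zeta_t,D\zeta$ bounded, and let $\Phi(0)=\Phi'(0)=0$ with $\Phi'$ Lipschitz. Then
\[
\langle u_t,\zeta\Phi'(u)\rangle=-\int\zeta_t\Phi(u).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\in\cH^1_p$ with $u_t=\dv g+f$. Then
\[
(\chi_\ep u)_t=\dv(\chi_\ep g)+\chi_\ep f-g\cdot D\chi_\ep+u\,\p_t\chi_\ep
\]
holds against every $\varphi\in C_0^\infty(\bR^{d+1})$, because $\chi_\ep\varphi\in C^\infty_\cD$. For $\varphi\in\cV_{p'}$, \eqref{chi} gives
\[
|\langle(\chi_\ep u)_t-u_t,\varphi\rangle|\lesssim\int_{\{\delta\le4\ep\}}\Big(|g|+|f|+\frac{|u|}\delta\Big)\Big(|D\varphi|+|\varphi|+\frac{|\varphi|}\delta\Big).
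\]
By Lemma \ref{space}, $(\chi_\ep u)_t\to u_t$ in the norm of $\cV_{p'}^*$. Mollifying $\chi_\ep u$ in $t$ at a scale below $\ep^2$ keeps its support in $\{\delta\ge\ep\}$. In this way we obtain $u_j\in\cV_p$ with $\p_tu_j\in L_p$ such that $u_j\to u$ in $\cV_p$ and $\p_tu_j\to u_t$ in $\cV_{p'}^*$. Both identities are elementary for such functions, and we pass to the limit. In $(b)$ we use that $\zeta\Phi'(u_j)$ is bounded in $\cV_2$ by Lemma \ref{space} and converges in $L_2$, hence weakly in $\cV_2$.
\end{proof}

\begin{proposition}\label{L2}
Let $\tilde\cQ=\cQ$, $\lambda>0$, and $g_i,f\in L_2(\cQ)$. Then \eqref{problem} has a unique solution $u\in\cH^1_2$, and \eqref{est} holds with $p=2$. If $g$ and $f$ vanish for $t<t_0$, so does $u$. For $2<p<\infty$,
\begin{equation}\label{uLp}
\lambda^{1/2}\|u\|_p\lesssim\|g\|_p+\lambda^{-1/2}\|f\|_p.
\end{equation}
\end{proposition}

\begin{proof}
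Lions' lemma \cite[Ch.~III]{L61} states the following. Let $V$ be a Hilbert space, $V_0$ a subspace, and $B$ a bilinear form on $V\times V_0$, continuous in its first argument, with $B(\varphi,\varphi)\ge c_0\|\varphi\|_V^2$ on $V_0$ for some $c_0>0$. Then every $L\in V^*$ equals $B(u,\cdot)$ on $V_0$ for some $u\in V$. Taking $V=\cV_2$, $V_0=C^\infty_\cD$, and $B(u,\varphi)=\int(-u\varphi_t+aDu\cdot D\varphi+\lambda u\varphi)$ gives existence.

By Lemma \ref{parts} $(b)$, every solution satisfies
\begin{equation}\label{test}
\int(aDu-g)\cdot D(\zeta\Phi'(u))+(f+\lambda u)\zeta\Phi'(u)=\int\zeta_t\Phi(u).
\end{equation}
With $\Phi'(u)=u$ and $\zeta=1$, this gives \eqref{est} for $p=2$, hence uniqueness. With $\Phi'(u)=u$ and a nonincreasing $\zeta(t)$ that is positive exactly for $t<t_0$, it gives the second assertion.

For \eqref{uLp}, take $\zeta=1$ and $\Phi'(u)=\mu u$, where $\mu=\min\{|u|,N\}^{p-2}$. Then $\mu\le\Phi''(u)\le(p-1)\mu$ and $\mu^{p/(p-2)}\le\mu u^2$. By Young's and H\"older's inequalities,
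\[
\lambda\int\mu u^2\lesssim\int\mu\big(|g|^2+\lambda^{-1}f^2\big)\le\big(\|g\|_p^2+\lambda^{-1}\|f\|_p^2\big)\Big(\int\mu u^2\Big)^{1-2/p}.
\]
Since $\int\mu u^2$ is finite, we can divide and let $N\to\infty$.
\end{proof}

\subsection{Localization}
We call $u$ a \emph{local solution} in a cylinder $Q$ of
\begin{equation}\label{local}
-u_t+\dv(aDu)=\dv g+f
\end{equation}
if $u$, $Du$, $u/\delta$, $g$, and $f$ are in $L_2(\cQ\cap Q)$ and \eqref{weak} holds with $\lambda=0$ for all $\varphi\in C^\infty_\cD$ supported in $Q$. By Lemma \ref{space}, $\eta_0u\in\cH^1_2$ for every $\eta_0\in C_0^\infty(Q)$. Given $\eta\in C_0^\infty(Q)$, choose $\eta_0=1$ near its support and apply Lemma \ref{parts} $(b)$ with $\zeta=\eta^2$. This gives the energy identity
\begin{equation}\label{energy}
\int(aDu-g)\cdot D(\eta^2u)=\int(\eta\eta_tu^2-\eta^2fu),
\end{equation}
and hence the Caccioppoli inequality
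\begin{equation}\label{cacc}
\int\eta^2|Du|^2\lesssim\int(|D\eta|^2+|\eta\eta_t|)u^2+\eta^2(|g|^2+|fu|).
\end{equation}

\section{Estimates with flat boundary and constant coefficients}\label{sec4}

In this section, for some $\ell\in\bR$ and some $M$-Lipschitz function $\phi$,
\begin{equation}\label{model}
\cQ=\{x^1>\ell\},\qquad\cD=\{x^1=\ell,\ x^2>\phi(x^3,\dots,x^{m+2})\}.
\end{equation}
These sets satisfy Assumption \ref{A1} for all $\gamma$ and $R_0$, so Section \ref{sec3} applies. The cylinders below need not meet $\p\cQ$ or $\Gamma$.

\begin{proposition}\label{flatprop}
Let $a$ be constant, and let $v$ be a local solution of \eqref{local} in $Q_2$ with $g=0$ and $f=0$. Then for $2<q<\frac{2(m+2)}{m+1}$,
\[
\|Dv\|_{L_q(\cQ_1)}\lesssim\|v\|_{W^{0,1}_2(\cQ_2)}.
\]
\end{proposition}

\begin{proof}
Normalize the right-hand side to be $1$. Let $\p^\alpha$ denote derivatives in the variables $(t,x^{m+3},\dots,x^d)$. The problem is invariant under translations in these variables. After mollifying in them, we may thus assume that every $\p^\alpha v$ is a local solution in $Q_{7/4}$.

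\emph{Step 1: the smooth directions.} For $\eta\in C_0^\infty(Q_{7/4})$, testing with $\eta^2v_t$ and using the symmetry of $a$ gives
\[
\int\eta^2v_t^2=\int\big(\eta\eta_t\,aDv\cdot Dv-2\eta v_t\,aDv\cdot D\eta\big).
\]
So $v_t$ is locally controlled in $L_2$ by $Dv$. Applying this and \eqref{cacc} alternately to the derivatives of $v$, we obtain
\begin{equation}\label{smooth}
\|\p^\alpha v\|_{W^{0,1}_2(\cQ_{3/2})}\lesssim_\alpha1.
\end{equation}

\emph{Step 2: half a tangential derivative.} Fix $\eta\in C_0^\infty(Q_{3/2})$ with $\eta=1$ on $Q_1$. Set $w=\eta v$, $\bar g=v\,aD\eta$, and $\bar f=\eta v_t+aDv\cdot D\eta$. Then
\begin{equation}\label{elliptic}
\int aDw\cdot D\varphi=\int(\bar g\cdot D\varphi-\bar f\varphi)\quad\text{for all }\varphi\in\cV_2.
\end{equation}
By \eqref{smooth}, $w$, $Dw$, $\bar g$, $D\bar g$, $\bar f$, and their derivatives $\p^\alpha$ are bounded in $L_2(\cQ)$.

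Write $w_h=w(t,x+h)$, and suppose that $h^1=0$ and $h^2\ge M|(h^3,\dots,h^d)|$. Then $\cD+h\subset\cD$, so $\delta(t,x+h)\le\delta(t,x)$ and $w_h\in\cV_2$ by Lemma \ref{space}. Since $a$ is symmetric and $w_h$ has the same energy as $w$, \eqref{elliptic} gives
\begin{align*}
\int aD(w_h-w)\cdot D(w_h-w)&=-2\int aDw\cdot D(w_h-w)\\
&=-2\int(\bar g_{-h}-\bar g)\cdot Dw+2\int\bar f(w_h-w)\lesssim|h|.
\end{align*}
Any $h$ with $h^1=0$ is the difference of the admissible vectors $h+(1+M)|h|e_2$ and $(1+M)|h|e_2$. The same reasoning applies to $\p^\alpha w$. Therefore
\begin{equation}\label{half}
\|\p^\alpha(Dw_h-Dw)\|_2^2\lesssim_\alpha\min\{|h|,1\}\quad\text{whenever }h^1=0.
\end{equation}

\emph{Step 3: embedding.} Let $\sigma=\frac12-\frac1q$. The condition on $q$ means that we can choose $s$ with $(m+2)\sigma<s<\frac12$. Take the Fourier transform in $(t,x^2,\dots,x^d)$, with dual variables $(\tau,\xi)$. Split $\xi=(\xi',\xi'')$ with $\xi'=(\xi_2,\dots,\xi_{m+2})\in\bR^{m+1}$, and write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\omega=\langle(\tau,\xi'')\rangle^d$. Let $\psi$ and $\psi_0$ be the transforms of $Dw$ and $\dv\bar g+\bar f$, and put
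\[
E(\tau,\xi)=\|\psi\|_{L_2(\ell,\infty)}+\langle\xi\rangle^{-1}\|\psi_0\|_{L_2(\ell,\infty)},
\]
where the norms are in $x^1$. Integrate \eqref{half} against $|h|^{1-d-2s}\,dh$ over $\{h^1=0\}$. By Plancherel's theorem and the $L_2$ bounds in Step 2,
\begin{equation}\label{weighted}
\|\langle\xi\rangle^s\omega E\|_{L_2(\bR^d)}\lesssim1.
\end{equation}
The relations $D_1D_jw=D_jD_1w$ and $\dv(aDw)=\dv\bar g+\bar f$ express $D_1\psi$ through $\xi_j\psi$ and $\psi_0$. Hence $\|D_1\psi\|_{L_2(\ell,\infty)}\lesssim\langle\xi\rangle E$. From $\|\psi\|_{L_\infty}^2\le2\|\psi\|_{L_2}\|D_1\psi\|_{L_2}$ on the half line, we get $\|\psi\|_{L_q(\ell,\infty)}\lesssim\langle\xi\rangle^\sigma E$. The Hausdorff-Young, Minkowski, and H\"older inequalities, with $\frac1{q'}=\frac12+\sigma$, now give
\[
\|Dw\|_q\lesssim\|\langle\xi\rangle^\sigma E\|_{L_{q'}(\bR^d)}\le\|\langle\xi\rangle^s\omega E\|_{L_2(\bR^d)}\,\|\langle\xi'\rangle^{\sigma-s}\omega^{-1}\|_{L_{1/\sigma}(\bR^d)}.
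\]
The last norm is finite because $(s-\sigma)/\sigma>m+1$ and $d/\sigma>d-m-1$. In view of \eqref{weighted}, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

In the next two subsections, $u\in\cH^1_2$ is the solution from Proposition \ref{L2}, $\lambda\ge(400/R_0)^2$, and
\[
U=|Du|\,\bI_\cQ,\qquad F=\big(|g|+\lambda^{-1/2}|f|+\lambda^{1/2}|u|\big)\bI_\cQ.
\]

\subsection{Approximation}

\begin{proposition}\label{approx}
Let $2<q<\frac{2(m+2)}{m+1}$. There is $C_0=C_0(d,\Lambda,M,q)$, and for each $\ep>0$ there is $\kappa=\kappa(d,\Lambda,M,q,\ep)\in(0,\gamma_0]$, with the following property. Let Assumptions \ref{A1} and \ref{A2} hold with $\gamma,\theta\le\kappa$. If $X\in\cQ$, $r,s>0$, and
\[
(U^2+\kappa^{-2}F^2)_{Q_{50r}(X)}\le s^2,
\]
then there is a function $V\ge0$ on $Q_r(X)$ such that
\begin{equation}\label{V}
(|U-V|^2)^{1/2}_{Q_r(X)}\le\ep s,\qquad(V^q)^{1/q}_{Q_r(X)}\le C_0s.
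\end{equation}
\end{proposition}

\begin{proof}
We regard $u$ as a solution of \eqref{local} with $f+\lambda u$ in place of $f$. If $r\ge\lambda^{-1/2}$, then \eqref{cacc} gives $(U^2)_{Q_r(X)}\lesssim(F^2)_{Q_{2r}(X)}\lesssim\kappa^2s^2$, so $V=0$ works for small $\kappa$. If $r<\lambda^{-1/2}$, then $|g|+r|f+\lambda u|\le F$ and $R_0/r\ge400$, and we rescale to $X=0$ and $r=s=1$.

Suppose that no $\kappa$ works for some $\ep$, where $C_0$ is the constant determined in Step 3. We obtain a sequence of configurations $(\cQ^k,\cD^k,a_k)$ with $R_0=400$ and $\gamma_k,\theta_k\to0$, and solutions $u_k\in\cH^1_2$ of \eqref{local} with data $g_k,f_k$, such that
\[
\|Du_k\|_{L_2(\cQ^k_{50})}\lesssim1,\qquad\|g_k\|_{L_2(\cQ^k_{50})}+\|f_k\|_{L_2(\cQ^k_{50})}\to0,
\]
and no $V$ satisfies \eqref{V} for $u_k$. We pass to subsequences freely. In the coordinates that Lemma \ref{geometry} provides for $Q_6$, we may assume that $\ell_k\to\ell\le0$ and $\phi_k\to\phi$ locally uniformly. Define $\cQ^\infty$ and $\cD^\infty$ by \eqref{model}, and let $\delta_k$ and $\delta_\infty$ be the distances to $\cD^k$ and $\cD^\infty$. Outside $\cQ^k$, replace $a_k$ by its mean over $(-5,4)\times\Omega^k_3$. By Assumption \ref{A2}, we may assume that $a_k$ converges a.e. in $Q_2$ to a constant symmetric elliptic matrix $a$.

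\emph{Step 1: compactness.} Fix $\zeta\in C_0^\infty(B_1(2e_1))$ with $\zeta\ge0$ and integral $1$. For $h\in(0,1]$, shift and mollify:
\[
u_k^h(t,x)=\int u_k(t,x+hy)\zeta(y)\,dy\quad\text{on }\ G_h=Q_2\cap\{x^1>\ell-h/2\}.
\]
For fixed $h$ and large $k$, \eqref{geo1} shows that $\cQ^k_2\subset G_h$ and that the points $x+hy$ lie in $\Omega^k_5$. Lemma \ref{pointwise} $(a)$ with $r=3h$ and the maximal function theorem give
\begin{equation}\label{close}
\|u_k-u_k^h\|_{L_2(\cQ^k_2)}\lesssim h.
\end{equation}
Testing the equation with the mollifier, we also have
\begin{equation}\label{bounded}
\|Du_k^h\|_{L_2(G_h)}+\|\p_tu_k^h\|_{L_2(G_h)}\lesssim h^{-1}.
\end{equation}

If $\cD^k$ meets $Q_3$, then $\delta_k<5$ on $Q_2$, and Lemma \ref{pointwise} $(b)$ yields
\begin{equation}\label{normal}
\|u_k\|_{L_2(\cQ^k_2)}+\|u_k/\delta_k\|_{L_2(\cQ^k_2)}\lesssim1.
\end{equation}
Otherwise $\delta_k\ge1$ on $Q_2$, and we subtract the constant $(u_k^1)_{G_1}$ from $u_k$. The result is still a local solution in $Q_2$. It satisfies \eqref{normal} by \eqref{close}, \eqref{bounded}, and the Poincar\'e inequality on the convex set $G_1\subset\bR^{d+1}$.

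From now on, extend $u_k$, $Du_k$, $g_k$, and $f_k$ by zero outside $\cQ^k$. By \eqref{close}--\eqref{normal} and Rellich's theorem, $(u_k^h)_k$ is precompact in $L_2(G_h)$ for each $h$. Since $\bI_{\cQ^k}\to\bI_{\cQ^\infty}$ a.e. in $Q_2$, the sequence $(u_k^h\bI_{\cQ^k})_k$ is precompact in $L_2(Q_2)$. By \eqref{close}, so is $(u_k)$. Thus there is $v$ with $\|v\|_{W^{0,1}_2(\cQ_2^\infty)}\lesssim1$ such that, extending $v$ and $Dv$ by zero,
\[
u_k\to v\ \text{ in $L_2(Q_2)$ and a.e.},\qquad Du_k\rightharpoonup Dv\ \text{ in }L_2(Q_2).
\]

\emph{Step 2: the limit problem.} Let $(t,y)\in\cD^\infty\cap Q_3$. By \eqref{geo1} and \eqref{geo2}, for large $k$ the line $y+\bR e_1$ contains points $y_k\to y$ with $(t,y_k)\in\cD^k$. Hence $\limsup_k\delta_k\le\delta_\infty$ on $Q_2\cap\{\delta_\infty<1\}$, and \eqref{normal} with Fatou's lemma gives $v/\delta_\infty\in L_2(\cQ^\infty_2)$. By the same inclusions, any $\varphi\in C^\infty_{\cD^\infty}$ supported in $Q_2$ belongs to $C^\infty_{\cD^k}$ for large $k$. Passing to the limit in \eqref{weak}, we find that $v$ is a local solution in $Q_2$ of $-v_t+\dv(aDv)=0$.

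\emph{Step 3: convergence of the gradients.} Take $\eta\in C_0^\infty(Q_2)$ with $\eta=1$ on $Q_1$. We use \eqref{energy} first for $u_k$ and then for $v$:
\begin{align*}
\int_{Q_2}\eta^2a_kDu_k\cdot Du_k&=\int_{Q_2}\big(\eta\eta_tu_k^2-2\eta u_k\,a_kDu_k\cdot D\eta\big)+o(1)\\
&\to\int_{Q_2}\big(\eta\eta_tv^2-2\eta v\,aDv\cdot D\eta\big)=\int_{Q_2}\eta^2aDv\cdot Dv.
\end{align*}
Since $a_kDv\to aDv$ in $L_2(Q_2)$, expanding the square shows that
\[
\int_{Q_2}\eta^2a_k(Du_k-Dv)\cdot(Du_k-Dv)\to0.
\]
So $Du_k\to Dv$ in $L_2(Q_1)$. By Proposition \ref{flatprop}, $V=|Dv|$ satisfies $(V^q)_{Q_1}^{1/q}\le C_0(d,\Lambda,M,q)$. This $V$ satisfies \eqref{V} for large $k$, a contradiction.
\end{proof}

\subsection{Level set estimates}

\begin{lemma}\label{level}
Let $2<p<\frac{2(m+2)}{m+1}$. There is $\kappa=\kappa(d,\Lambda,M,p)>0$ such that, if Assumptions \ref{A1} and \ref{A2} hold with $\gamma,\theta\le\kappa$ and $g_i,f\in L_2(\cQ)\cap L_p(\cQ)$, then $u$ satisfies \eqref{est} with $\tilde\cQ=\cQ$.
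\end{lemma}

\begin{proof}
By \eqref{uLp}, it is enough to prove $\|U\|_p\lesssim\|F\|_p$. Fix $q\in\big(p,\frac{2(m+2)}{m+1}\big)$. Let $A\ge1$ and $\ep>0$ be chosen below, take $\kappa$ from Proposition \ref{approx}, and set $G=F/\kappa$.

Fix $s>0$. For a.e. $X$ with $U(X)>As$, the mean $(U^2+G^2)_{Q_r(X)}$ is continuous in $r$, exceeds $s^2$ for small $r$, and tends to $0$ as $r\to\infty$. So there is a largest $r$ at which it equals $s^2$, and these radii are bounded. Vitali's lemma selects disjoint such cylinders $Q^j=Q_{r_j}(X_j)$ whose enlargements $\hat Q^j=Q_{5r_j}(X_j)$ cover almost all of $\{U>As\}$. By the maximality of $r_j$, Proposition \ref{approx} applies on $\hat Q^j$. Where $U>As$, the larger of $|U-V|$ and $V$ is at least $U/2>As/2$. Hence
\[
\int_{\hat Q^j\cap\{U>As\}}U^2\le4\int_{\hat Q^j}\big(|U-V|^2+(As/2)^{2-q}V^q\big)\lesssim(\ep^2+A^{2-q})s^2|Q^j|.
\]
On the other hand, $s^2|Q^j|=\int_{Q^j}(U^2+G^2)$ implies
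\[
\frac{s^2}2|Q^j|\le\int_{Q^j\cap\{2U>s\}}U^2+\int_{Q^j\cap\{2G>s\}}G^2.
\]
Summing in $j$, we get
\[
\int_{\{U>As\}}U^2\lesssim(\ep^2+A^{2-q})\Big(\int_{\{2U>s\}}U^2+\int_{\{2G>s\}}G^2\Big).
\]
Multiply by $(p-2)s^{p-3}$ and integrate over $0<s<N$. Since $\min\{2U,N\}\le2A\min\{U/A,N\}$, the finite quantity $I_N=\int U^2\min\{U/A,N\}^{p-2}$ satisfies
\[
I_N\le C(\ep^2+A^{2-q})\big(A^{p-2}I_N+\|G\|_p^p\big),
\]
with $C=C(d,\Lambda,M,p)$. As $q>p$, we can choose $A$ and then $\ep$ so that $C(\ep^2+A^{2-q})A^{p-2}\le\frac12$. Absorb $I_N$ and let $N\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec53}
Let $\gamma=\theta=\kappa$, where $\kappa$ is given by Lemma \ref{level} for the exponent $\max\{p,p'\}$, or $\kappa=\gamma_0$ if $p=2$. Let $\lambda\ge(400/R_0)^2$. In the first two steps the lower-order coefficients are zero.

\emph{Step 1: $T=\infty$.} The assumptions are invariant under $t\mapsto-t$. So our results also apply to the adjoint equation
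\[
u^*_t+\dv(aDu^*)-\lambda u^*=\dv g^*+f^*
\]
with the corresponding boundary conditions. For solutions $u\in\cH^1_q$ and $u^*\in\cH^1_{q'}$, $1<q<\infty$, Lemma \ref{parts} $(a)$ gives
\begin{equation}\label{dual}
\int(g^*\cdot Du-f^*u)=\int(g\cdot Du^*-fu^*).
\end{equation}
By Proposition \ref{L2} and Lemma \ref{level}, the $\cH^1_2$ solutions of both equations satisfy \eqref{est} with the exponent $\max\{p,p'\}$. By \eqref{dual} with $q=2$, they satisfy it with the conjugate exponent too. Thus, for data in $L_2\cap L_p$, the solution lies in $\cV_p$ by Lemma \ref{space}, and in $\cH^1_p$ by the equation. Truncating the data and passing to the limit, we obtain a solution satisfying \eqref{est} for arbitrary data in $L_p$. It vanishes for $t<t_0$ if the data do. In the same way the adjoint problem is solvable in $\cH^1_{p'}$, so \eqref{dual} with $q=p$ proves uniqueness.

\emph{Step 2: $T<\infty$.} Extend the data by zero, solve on $\cQ$, and restrict. A test function vanishing at $t=T$ may be cut off near $T$, so the restriction satisfies \eqref{weak}. For uniqueness, let $u$ solve the homogeneous problem and let $t_0<T$. Choose a smooth $\zeta(t)$ equal to $1$ for $t\le t_0$ and to $0$ for $t\ge(t_0+T)/2$. Then $\zeta u\in\cH^1_p$ solves the problem on $\cQ$ with $g=0$ and $f=-\zeta'u$. By Step 1, $u=0$ for $t<t_0$.

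\emph{Step 3: lower-order terms.} Map $w\in W^{0,1}_{p,\tilde\cD}(\tilde\cQ)$ to the solution constructed above for the data $g_i-a^iw$ and $f-b^iD_iw-cw$. In the norm on the left of \eqref{est}, this map has Lipschitz constant at most $CK(\lambda^{-1/2}+\lambda^{-1})$. This is at most $\frac12$ for $\lambda\ge\lambda_0$, if $\lambda_0\ge(400/R_0)^2$ is large enough. The contraction principle proves $(a)$.

\emph{Step 4: the initial value problem.} By \eqref{weak}, $u$ solves the problem in $(b)$ if and only if $e^{-\lambda_0t}u$, extended by zero to $t<0$, solves the problem in $(a)$ with $\lambda=\lambda_0$ and the data $e^{-\lambda_0t}g$, $e^{-\lambda_0t}f$, also extended by zero. (The extension belongs to the closure of $C^\infty_\cD$, as one sees by cutting off near $t=0$.) The solution given by $(a)$ does vanish for $t<0$, by uniqueness with $T=0$. Hence $(b)$ follows from $(a)$, with $u_t$ estimated from the equation.\qed

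\appendix
\section{}\label{app}

\begin{proof}[Proof of Lemma \ref{geometry}]
If $B_r(x)\subset\Omega$, take $\ell=-r$ and $\phi=0$. Otherwise pick $x_0\in\p\Omega\cap B_r(x)$. If $\p\cQ\cap Q_r(X)$ is contained in $\cD$ or in $\cN$, use Assumption \ref{A1} $(a)$ at $x_0$ with $R=2r$, and take $\ell=x_0^1$ and $\phi=-r$ or $\phi=r$, respectively.

In the remaining case, $Q_r(X)$ contains points $Y=(s,y)\in\cD$ and $Z=(\tau,z)\in\cN$. We locate a point of $\Gamma$ by bisection. Let $h=\rho(Y,Z)<2r$. In the coordinates given by \eqref{flat} for $B_{2h}(y)$, we have $|z^1-y^1|\le2\gamma h$. So the line through $(y+z)/2$ parallel to $e_1$ meets $\p\Omega$ at a point $w$ within $3\gamma h$ of $(y+z)/2$. The point $((s+\tau)/2,w)\in\p\cQ$ is then within $\rho$-distance $3h/4$ of both $Y$ and $Z$. Let it replace $Y$ if it belongs to $\cD$, and $Z$ if it belongs to $\cN$, and repeat. The two resulting sequences converge to a common point $X_0\in\overline\cD\cap\overline\cN=\Gamma$, and
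\[
\rho(X_0,X)<r+2r\sum_{j\ge1}(3/4)^j=7r.
\]
Thus $Q_r(X)\subset Q_{8r}(X_0)$, and Assumption \ref{A1} $(b)$ at $X_0$ with $R=8r$ gives the assertion.
\end{proof}

\end{document}
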